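\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\title{A Short Construction of Cyclically Invariant\\
Boolean Functions with Sensitivity $\Theta(n^{1/3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\bool{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Chakraborty's theorem that there is a
cyclically invariant Boolean function on $n$ variables with sensitivity
$\Theta(n^{1/3})$. Our function tests whether the input contains $PP$,
where $P$ is a sparse pattern that cannot overlap itself. One wrong bit
leaves one of the two copies of $P$ intact, so it suffices to count
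exact copies of $P$. The same construction gives a function whose
0-sensitivity and 1-sensitivity have product $\Theta(\sqrt n)$.

We also include a short proof of his matching lower bounds for
minterm-transitive functions.
\end{abstract}

\section{Introduction}

Sensitivity goes back to the work of Cook, Dwork and Reischuk \cite{CDR}
on parallel computation. Its relation to Nisan's block sensitivity
\cite{Nisan} was open for three decades, until Huang \cite{Huang} bounded
block sensitivity by a polynomial in sensitivity.

It is still not fully understood how much sensitivity is forced by
symmetry. Tur\'an \cite{Turan} showed that a non-trivial graph property
on $n$ variables has sensitivity $\Omega(\sqrt n)$, and he raised the
following question.

\medskip
\noindent\textbf{\underline{Problem (Tur\'an, 1984)}:}
\textit{Must every non-constant Boolean function on $n$ variables that is
invariant under a transitive group have sensitivity $\Omega(\sqrt n)$?}
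\medskip

Chakraborty \cite{Chak} showed that the answer is no, by constructing a
cyclically invariant function of sensitivity $\Theta(n^{1/3})$. With
another choice of parameter, the product of its 0-sensitivity and
1-sensitivity is $\Theta(\sqrt n)$. This settled a question of Kenyon and
Kutin \cite{KK}, who had asked if the product is $\Omega(n)$ for all
``nice'' functions.

Chakraborty's function searches the input for a pattern. The hard part of
its analysis is to control the ways in which two copies of the pattern can
overlap when \emph{each contains an error}. In Section 3 we prove both
results with a different function, for which that step is not needed. We
never compare two damaged copies. The only property of the pattern that
we check comes down to this: among any $k$ consecutive integers there is a
multiple of $k$.

In Section 4 we prove that both results are optimal for minterm-transitive
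functions. This too is a theorem of \cite{Chak}, and Section 3 does not
depend on it. None of our proofs uses an outside result.

\section{Preliminaries}

\subsection{Definitions}

The positions of a word $x\in\bool^n$ are indexed by $\Z_n$, so the word is
read around a cycle. We write $x^i$ for $x$ with bit $i$ switched.

\begin{definition}
Let $f:\bool^n\to\bool$. Position $i$ is \emph{sensitive} at $x$ if
$f(x^i)\ne f(x)$, and $s(f,x)$ is the number of such positions. For
$b\in\bool$, the \emph{$b$-sensitivity} $s^b(f)$ is the largest value of
$s(f,x)$ with $f(x)=b$. The \emph{sensitivity} is
$s(f)=\max\{s^0(f),s^1(f)\}$.
\end{definition}

\begin{definition}
A \emph{pattern} is a string $Q=Q_0\dots Q_{\ell-1}$ over $\{0,1,*\}$ with
$\ell\le n$. It \emph{occurs at} $t\in\Z_n$ in $x$ if $x_{t+j}=Q_j$
whenever $Q_j\neq *$. A function is \emph{cyclically invariant} if
rotating its input never changes its value.
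\end{definition}

The last definition is needed only in Section 4.

\begin{definition}[\cite{Chak}]
Let $p:S\to\bool$ be a partial assignment with non-empty \emph{support}
$S\subseteq\Z_n$, and let $G$ be a transitive group of permutations of
$\Z_n$. The \emph{$G$-shifts} of $p$ are the partial assignments
$p\circ\pi^{-1}:\pi(S)\to\bool$ for $\pi\in G$. Let $p^G$ be the function
that equals $1$ exactly on the words extending some $G$-shift of $p$.
Functions of this form are called \emph{minterm-transitive}, and
\emph{minterm-cyclic} when $G$ is the group of rotations.
\end{definition}

\subsection{Previous Results}

The function of \cite{Chak} tests for an occurrence of the pattern
\[
110^{k-2}\,\bigl(11111{*}^{k-5}\bigr)^{k-2}\,11111{*}^{k-8}111 .
\]
The groups of ones are there to make overlapping copies conflict in spite
of two errors. We know of no simpler proof in the literature. The survey
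of Hatami, Kulkarni and Pankratov \cite{HKP} presents Chakraborty's
example, and Li and Sun \cite{LS} build on his pattern to treat abelian
groups. Their constructions for hypergraph properties also work by
comparing pairs of shifts that conflict in at most two positions. Chaubal
and G\'al \cite{CG} prove lower bounds for further classes of transitive
functions.

Both ingredients of our construction are known. The pattern $P$ below is a
run of zeros followed by evenly spaced ones. This is the skeleton of
Chakraborty's pattern. It is also the usual square-root construction of an
\emph{unbordered partial word}; see Blanchet-Sadri et al.\ \cite{BABM} and
Saarela and Vanhatalo \cite{SV}. The observation that a match with one
error contains an exact match of one half of the pattern is the standard
pigeonhole filter of approximate string matching; see Wu and Manber
\cite{WM}. Our contribution is to combine the two to bound 0-sensitivity.

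\section{The new functions}

\begin{theorem}[Chakraborty]\label{thm:main}
For every $n\ge 10$ there is a cyclically invariant $f:\bool^n\to\bool$
with $s(f)=\Theta(n^{1/3})$.
\end{theorem}

\begin{theorem}[Chakraborty]\label{thm:product}
For every $n\ge 4$ there is a cyclically invariant $f:\bool^n\to\bool$
with $s^0(f)\,s^1(f)=\Theta(\sqrt n)$.
\end{theorem}

One construction gives both theorems. Fix an integer $k\ge1$, put
$L=k^2+1$, and assume $2L\le n$.

\medskip
\noindent\textbf{The auxiliary pattern}

Let $P$ be the pattern of length $L$ with zeros at $0,1,\dots,k-1$, ones
at $k,2k,\dots,k^2$, and stars elsewhere. For example, when $k=4$,
\[
P=\texttt{00001***1***1***1}.
\]

\noindent\textbf{The new function}

Write $P$ twice in a row, and set
\[
f(x)=1 \iff PP \text{ occurs somewhere in } x .
\]
This function is cyclically invariant, and indeed minterm-cyclic.

\medskip
\noindent\textbf{Properties of the new function}

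\begin{claim}\label{clm:count}
In any word, $P$ occurs at no more than $n/L$ positions.
\end{claim}

\begin{proof}
Suppose $P$ occurs in $x$ at both $t$ and $t+d$, where $1\le d\le k^2$.
One of $d,d+1,\dots,d+k-1$ is a multiple $m$ of $k$, and $k\le m\le k^2$.
The occurrence at $t$ gives $x_{t+m}=1$, while the occurrence at $t+d$
gives $x_{t+m}=0$. This is impossible, so successive occurrences around
the cycle are at least $L$ apart.
\end{proof}

\begin{claim}\label{clm:sens}
We have \textup{(a)} $s^0(f)\le 2n/L$ and \textup{(b)} $2k\le s^1(f)\le4k$.
\end{claim}

\begin{proof}
(a) Let $f(x)=0$. For each sensitive position $i$, choose $t_i$ such that
$PP$ occurs at $t_i$ in $x^i$. Then $i$ is the unique position where $x$
disagrees with $PP$ placed at $t_i$, so the $t_i$ are distinct. This one
disagreement lies in only one half of $PP$. Hence $P$ occurs \emph{in $x$
itself} at $t_i$ or at $t_i+L$. By Claim~\ref{clm:count}, at most $2n/L$
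values of $t_i$ are possible.

(b) If $f(x)=1$, fix an occurrence of $PP$. Switching a bit other than the
$4k$ that it specifies preserves the occurrence, so $s(f,x)\le4k$. For the
lower bound, take a word consisting of the $2k$ ones of $PP$ with zeros
everywhere else. Switching any of these ones leaves too few ones for $PP$
to occur, so all $2k$ are sensitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=\lfloor n^{1/3}\rfloor$, so that $2L\le n$ for $n\ge10$. By
Claim~\ref{clm:sens},
\[
2k\le s(f)\le\max\{4k,\;2n/k^2\},
\]
and both bounds are $\Theta(n^{1/3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Take $k=\lfloor\sqrt n/2\rfloor$, so that $2L\le n/2+2\le n$. By
Claim~\ref{clm:sens}, $s^1(f)=\Theta(\sqrt n)$ and $s^0(f)=O(1)$. Also
$s^0(f)\ge1$, since $f$ is not constant.
\end{proof}

The second copy of $P$ cannot be dropped. If $k$ divides $n$, the word
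$(10^{k-1})^{n/k}$ contains no occurrence of $P$, but switching any of its
$n/k$ ones creates one.

\section{The lower bound for minterm-transitive functions}

\begin{theorem}[Chakraborty]\label{thm:lower}
Every minterm-transitive function $f$ on $n$ variables satisfies
$s(f)\ge(n/4)^{1/3}$ and $s^0(f)\,s^1(f)\ge\sqrt n/2$.
\end{theorem}

The ideas in this section are those of \cite{Chak}. The only change is that
a single extremal choice replaces the packing of disjoint shifts used
there.

Let $f=p^G$, where $p$ has support $S$ of size $r\ge1$. Complementing all
input bits changes neither $s^0$ nor $s^1$, so we may assume that $p$ has
at least $r/2$ ones. In particular $f(0^n)=0$, and $f$ is not constant.

\begin{lemma}\label{lem:one}
$s^1(f)\ge r/2$.
\end{lemma}

\begin{proof}
Extend $p$ by zeros. Switching any one of the resulting word leaves too few
ones for a $G$-shift of $p$, so each of its ones is sensitive.
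\end{proof}

\begin{lemma}\label{lem:zero}
$s^0(f)\ge n/r^2$.
\end{lemma}

\begin{proof}
Choose $x$ with $f(x)=0$ and $s(f,x)=s^0(f)=m$. For each sensitive position
$i$, pick a $G$-shift $q_i$ of $p$ that $x^i$ extends. Its support contains
$i$, because $f(x)=0$. Let $U$ be the union of these $m$ supports, so
$|U|\le mr$.

Suppose the support of some $G$-shift $q$ misses $U$. Starting from $x$,
switch the bits that disagree with $q$ one at a time. At some step we pass
from a word $y$ with $f(y)=0$ to a word $y^j$ with $f(y^j)=1$, where
$j\notin U$. Since $y$ agrees with $x$ on $U$, each $y^i$ still extends
$q_i$. Thus $s(f,y)\ge m+1$, a contradiction.

So $\pi(S)$ meets $U$ for every $\pi\in G$. By transitivity, a uniformly
random $\pi\in G$ sends any given position to a uniformly random position.
Hence $1\le\mathbb{E}\,|\pi(S)\cap U|=r|U|/n\le mr^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
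The two lemmas give $s^0(f)\,s^1(f)^2\ge n/4$. The left side is at most
$s(f)^3$. Since $s^0(f)\ge1$, it is also at most $(s^0(f)\,s^1(f))^2$.
\end{proof}

Our function has $r=4k$. So Lemma~\ref{lem:zero} and Claim~\ref{clm:sens}
also recover the trade-off of \cite[Claim 3.3]{Chak}.

\begin{corollary}
Whenever $2(k^2+1)\le n$, the function of Section 3 has
$s^0(f)=\Theta(n/k^2)$ and $s^1(f)=\Theta(k)$.
\end{corollary}

\section{Open Problems}

Taking $k=\lceil(n/2)^{1/3}\rceil$ in Claim~\ref{clm:sens} and comparing
with Theorem~\ref{thm:lower} shows that the least sensitivity of a
minterm-cyclic function lies between $2^{-2/3}n^{1/3}$ and
$(2^{5/3}+o(1))\,n^{1/3}$. We do not know the correct constant. To our
knowledge the exponent for general transitive functions is also
undetermined. Li and Sun \cite{LS} conjecture a positive answer to the
following question.

\medskip
\noindent\textbf{Problem:} Does every non-constant Boolean function on $n$
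variables that is invariant under a transitive group have sensitivity
$\Omega(n^{1/3})$?

\begin{thebibliography}{99}

\bibitem{BABM} F. Blanchet-Sadri, E. Allen, C. Byrum and R. Merca\c{s}.
How many holes can an unbordered partial word contain?
\emph{Proc.\ LATA 2009}, LNCS 5457, 176--187.

\bibitem{Chak} S. Chakraborty.
On the sensitivity of cyclically-invariant Boolean functions.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 13(4):51--60, 2011.
Numbering follows arXiv:cs/0501026 (2005).

\bibitem{CG} S. Chaubal and A. G\'al.
Tight bounds on sensitivity and block sensitivity of some classes of
transitive functions. ECCC TR20-134, 2020.

\bibitem{CDR} S. Cook, C. Dwork and R. Reischuk.
Upper and lower time bounds for parallel random access machines without
simultaneous writes. \emph{SIAM J. Comput.} 15(1):87--97, 1986.

\bibitem{HKP} P. Hatami, R. Kulkarni and D. Pankratov.
Variations on the sensitivity conjecture.
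\emph{Theory of Computing Graduate Surveys} 4:1--27, 2011.

\bibitem{Huang} H. Huang.
Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
\emph{Ann.\ of Math.} 190(3):949--955, 2019.

\bibitem{KK} C. Kenyon and S. Kutin.
Sensitivity, block sensitivity, and $\ell$-block sensitivity of Boolean
functions. \emph{Inform.\ and Comput.} 189(1):43--53, 2004.

\bibitem{LS} Q. Li and X. Sun.
On the sensitivity complexity of $k$-uniform hypergraph properties.
arXiv:1608.06724, 2016.

\bibitem{Nisan} N. Nisan.
CREW PRAMs and decision trees.
\emph{SIAM J. Comput.} 20(6):999--1007, 1991.

\bibitem{SV} A. Saarela and A. Vanhatalo.
A connection between unbordered partial words and sparse rulers.
arXiv:2408.16335, 2024.

\bibitem{Turan} Gy. Tur\'an.
The critical complexity of graph properties.
\emph{Inform.\ Process.\ Lett.} 18(3):151--153, 1984.

\bibitem{WM} S. Wu and U. Manber.
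Fast text searching allowing errors.
\emph{Comm.\ ACM} 35(10):83--91, 1992.

\end{thebibliography}

\end{document}
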